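\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Molle--Passaseo multiplicity theorem\\
for non-symmetric elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\sc Abstract.} - A theorem of Molle and Passaseo gives
infinitely many solutions of a forced superlinear Dirichlet problem, provided
that certain optimal partitions of the domain stay away from a Lipschitz
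constraint. We prove this theorem without gluing solutions of the forced
equation. In dimension $n\ge3$ we show that its hypothesis is never satisfied,
because of an obstruction involving three cells at the boundary. In dimension
$n\le2$ we obtain its conclusion from the Borsuk--Ulam theorem, without using
the hypothesis.}

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{P}
-\Delta u=|u|^{p-1}u+w\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega .
\end{equation}
Throughout, $\Omega\subset\R^n$ is a bounded domain with smooth boundary,
$w\in L^2(\Omega)$, $p>1$ and $(n-2)p<n+2$. With $q=p+1$, the weak solutions
are the critical points in $H^1_0(\Omega)$ of
\[
E(u)=\frac12\int_\Omega|\nabla u|^2-\frac1q\int_\Omega|u|^q-\int_\Omega wu .
\]

For $w=0$ the functional is even and has infinitely many critical points.
Whether they survive the forcing is a classical question. The one-dimensional
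case goes back to Ehrmann \cite{E}. In higher dimension, Bahri and Berestycki
\cite{BB}, Struwe \cite{S} and Rabinowitz \cite{R} gave a positive answer for
a restricted range of exponents. Using Morse index estimates, Bahri and Lions
\cite{BL} and Tanaka \cite{T} reached the range $(n-2)p<n$. The Bahri--Lions
conjecture asks for all subcritical $p$. (The recent preprint \cite{LL} on
non-symmetric problems requires the nonlinearity to vanish at $u=0$, so it does
not apply when $w\ne0$.)

In \cite{MP}, Molle and Passaseo divide $\Omega$ into cells, which are the
images of cubes of side $1/k$ under an $L$-bi-Lipschitz map. They give the cells
alternating signs and minimize the sum of their mountain pass levels with
respect to the map. Their main result, \cite[Theorem 2.7]{MP}, states that
\eqref{P} has infinitely many solutions if the bi-Lipschitz constants of the
minimizers stay away from $L$ as $k\to\infty$. Their proof solves the forced
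equation in every cell by means of modified nonlinearities and natural
constraints, follows these constraints along deformations, and matches normal
derivatives across the faces. We know of no other proof; the sequel \cite{MP2}
deals with the case where $\Omega$ is a cube.

Here we prove the same statement (Theorem \ref{MT}) with none of these
constructions. For $n\ge3$ we look at three cells meeting at one boundary
point. Under magnification, $w$ and then the nonlinearity disappear. If the
constraint were inactive, the three cells would become the nodal regions in a
half-space of a homogeneous harmonic polynomial. Their arrangement is
incompatible with the antipodal symmetry of such a polynomial. So the hypothesis
of the theorem never holds for $n\ge3$ (Proposition \ref{high}); this appears
to be new. For $n\le2$ the hypothesis is not needed (Proposition \ref{low}).
That fact is known from \cite{E,BL,T}, but we give a short complete proof which
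uses no Morse index.

Several ingredients are borrowed. The study of optimal partitions for
superlinear problems is due to Conti, Terracini and Verzini \cite{CTV}.
Lemma \ref{blow} is the usual blow-up argument based on Almgren's frequency, as
developed for partitions by Caffarelli and Lin \cite{CL} and by Tavares and
Terracini \cite{TT}; see also Restrepo \cite{Re}. Lemma \ref{glue} is a simple
case of the reflection principle of \cite{TT}, which we prove by a touching
argument in the spirit of Juutinen and Lindqvist \cite{JL}. The induction in
Proposition \ref{low} is that of \cite{BB,S,R}, and the thresholding in Lemma
\ref{width} comes from the theory of nonlinear widths \cite{DKLT}. We prove all
these statements in the form we need, assuming only textbook elliptic theory,
invariance of domain, and the theorems of Brouwer and Borsuk--Ulam.

\section{Existence of infinitely many solutions}

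We write $\|u\|=\|\nabla u\|_{L^2}$, $|u|_q=\|u\|_{L^q}$,
$u^\pm=\max\{\pm u,0\}$ and $E_0(u)=\frac12\|u\|^2-\frac1q|u|_q^q$. We fix
$c_w>0$ such that $|\int wu|\le c_w|u|_q$. Functions in $H^1_0$ are extended
by zero.

We first recall the setting of \cite{MP}. For $z\in\Z^n$ and $k\ge1$ put
\[
C_z=z+(0,1)^n,\quad \sigma(z)=(-1)^{z_1+\dots+z_n},\quad
Z_k=\{z:\tfrac1kC_z\subset\Omega\},\quad
P_k=\bigcup_{z\in Z_k}\tfrac1k\overline C_z .
\]
A map $T$ is $L$-bi-Lipschitz if $L^{-1}|x-y|\le|T(x)-T(y)|\le L|x-y|$ for all
$x,y$, and $\cL(T)$ is the least such $L$. Let $\cT_k^L$ be the set of
$L$-bi-Lipschitz maps of $P_k$ onto $\overline\Omega$. By invariance of domain,
an $L$-bi-Lipschitz map $S$ of a ball of $\R^n$ into $\R^n$ satisfies
\begin{equation}\label{ball}
S(B_r(\xi))\supset B_{r/L}(S(\xi)).
\end{equation}

For each nonempty open $\omega\subset\Omega$ fix $\tilde u_\omega\in
H^1_0(\omega)$ with $|\tilde u_\omega|_q\le1$ and $E(\tilde u_\omega)\le0$. In
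\cite{MP} this is the minimizer of $E$ in $\{u\in H^1_0(\omega):|u|_q<1\}$, but
the choice will not matter. For $\sigma=\pm1$ and $T\in\cT_k^L$ define
\[
M_\sigma(\omega)=\inf_{\substack{v\in H^1_0(\omega)\setminus\{0\}\\
\sigma v\ge0}}\ \max_{t\ge0}E(\tilde u_\omega+tv),\qquad
\cE_k(T)=\sum_{z\in Z_k}M_{\sigma(z)}\big(T(\tfrac1kC_z)\big).
\]
Thus $\cE_k(T)$ is the quantity written $\sum_zE(u^T_{k,z})$ in \cite{MP}. We
compare $M_\sigma$ with the unforced level, defined for every nonempty bounded
open $\omega\subset\R^n$ by
\begin{equation}\label{m}
m(\omega)=\inf_{v\in H^1_0(\omega)\setminus\{0\}}\max_{t\ge0}E_0(tv)
=\Big(\frac12-\frac1q\Big)\inf_{v\in H^1_0(\omega)\setminus\{0\}}
\Big(\frac{\|v\|}{|v|_q}\Big)^{\frac{2q}{q-2}} .
\end{equation}
Since $q$ is subcritical, this infimum is positive and attained, and
$s=\frac{2q}{q-2}-n>0$.

\begin{lemma}\label{cell}
Let $Q$ be an open cube and let $S_k:\overline Q\to\R^n$ be $L$-bi-Lipschitz
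maps converging uniformly to $S$. If $\omega_k\subset\Omega$ is congruent to
$\frac1kS_k(Q)$, then $k^{-s}M_{\pm1}(\omega_k)\to m(S(Q))$.
\end{lemma}

\begin{proof}
By \eqref{ball}, each compact subset of $S(Q)$ lies in $S_k(Q)$ for large $k$.
Hence $\limsup m(S_k(Q))\le m(S(Q))$. Conversely, take minimizers $v_k$ for
$m(S_k(Q))$ with $|v_k|_q=1$. Any subsequence has a further subsequence
converging weakly in $H^1(\R^n)$ and strongly in $L^q$ to some $v$, which
vanishes a.e.\ outside $S(Q)$. The functions $v_k\circ S_k$ are bounded in
$H^1_0(Q)$, and they tend to $v\circ S$ in $L^2(Q)$, as one sees by
approximating $v$ in $L^2$ with continuous functions. So $v\in H^1_0(S(Q))$,
and lower semicontinuity gives $m(S_k(Q))\to m(S(Q))$.

Next, $\frac12\|\tilde u_\omega\|^2\le\frac1q+c_w$. By Young's inequality, for
$0<\e<1$,
\[
|E(\tilde u_\omega+v)-E_0(v)|\le
\e\big(\tfrac12\|v\|^2+\tfrac1q|v|_q^q\big)+C_\e ,
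\]
with $C_\e$ independent of $\omega$ and $v$. Maximize along rays and note that
$v$ and $\sigma|v|$ have the same norms. With
$\lambda(\e)=(1+\e)^{\frac q{q-2}}(1-\e)^{-\frac2{q-2}}$ we get
\[
\lambda(-\e)\,m(\omega)-C_\e\le M_\sigma(\omega)\le\lambda(\e)\,m(\omega)+C_\e .
\]
As $m(\omega_k)=k^sm(S_k(Q))$, it remains to let $k\to\infty$ and then
$\e\to0$.
\end{proof}

In the next two lemmas $n\ge2$. Let $B$ be an open ball or $\R^n$, and let
$\kappa\ge0$. We call $U\in C(B)\cap H^1_{\rm loc}(B)$
\emph{$\kappa$-stationary} if
\begin{gather}
-\Delta U=\kappa|U|^{q-2}U\quad\text{in }\{U\ne0\},\label{outer}\\
\int_B\Big(\frac12|\nabla U|^2-\frac\kappa q|U|^q\Big)\dv X
-\nabla U\cdot DX\,\nabla U=0\qquad\forall X\in C^1_c(B,\R^n).\label{inner}
\end{gather}
We call $U$ \emph{two-sided} if, for some $\delta>0$, each ball
$B_r(x)\subset B$ with $U(x)=0$ contains a ball of radius $\delta r$ where $U>0$
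and another where $U<0$.

\begin{lemma}\label{blow}
Let $U$ be $\kappa$-stationary and two-sided, with $U(x_0)=0$. There are
$r_i\to0^+$ and $h_i>0$ such that $V_i(x)=U(x_0+r_ix)/h_i$ converges locally
uniformly in $\R^n$ to a positively homogeneous $0$-stationary function $V$,
which does not vanish identically in any ball.
\end{lemma}

\begin{proof}
Let $x_0=0$. Testing \eqref{outer} with $\eta(U^\pm-\e)^+$ and letting $\e\to0$
gives
\begin{equation}\label{energy}
\int\eta\,(|\nabla U|^2-\kappa|U|^q)=-\int U\,\nabla U\cdot\nabla\eta
\qquad\forall\eta\in C^1_c(B).
\end{equation}
Set
\[
H(r)=r^{1-n}\int_{\partial B_r}U^2,\qquad
D(r)=r^{2-n}\int_{B_r}(|\nabla U|^2-\kappa|U|^q),\qquad N=\frac DH .
\]
Take radial $\eta$ in \eqref{energy} and $X=\eta x$ in \eqref{inner}. For
a.e.\ $r$, with $U_r$ the radial derivative,
\begin{gather*}
\frac r2H'=D=r^{2-n}\int_{\partial B_r}UU_r,\\
D'=2r^{2-n}\int_{\partial B_r}U_r^2
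-\kappa\Big(1-\frac2q\Big)r^{2-n}\int_{\partial B_r}|U|^q
-\kappa\Big(\frac{2n}q-n+2\Big)r^{1-n}\int_{B_r}|U|^q .
\end{gather*}
Since $U$ is bounded near $0$, Poincar\'e's inequality gives, for small $r$,
\begin{equation}\label{poinc}
c_nr^{-n}\int_{B_r}U^2\le H+r^{2-n}\int_{B_r}|\nabla U|^2\le2(H+D).
\end{equation}
Therefore, where $H>0$, we have $r(\log H)'=2N$ and
\begin{equation}\label{freq}
N'\ge\frac{2r^{3-2n}}{H^2}\bigg[\int_{\partial B_r}U^2\int_{\partial B_r}U_r^2
-\Big(\int_{\partial B_r}UU_r\Big)^2\bigg]-C\kappa r(1+N).
\end{equation}
The bracket is nonnegative, so $e^{C\kappa r^2/2}(1+N)$ is positive and
nondecreasing. In particular $N$ stays bounded as $r$ decreases, and $H(R)>0$
implies $H>0$ on $(0,R]$. If $\kappa=0$ and $B=\R^n$, this holds for all radii
and centres. Hence a nonzero $0$-stationary function in $\R^n$ cannot vanish in
a ball.

As $U$ is two-sided, $H(r)>0$ for all small $r$, and $N$ has a finite limit
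$\gamma$ at $0$. Take any $r_i\to0^+$ and $h_i=H(r_i)^{1/2}$. Then
$H(\rho r_i)/h_i^2\to\rho^{2\gamma}$ for each $\rho>0$. By \eqref{poinc},
$(V_i)$ is bounded in $H^1_{\rm loc}(\R^n)$. Also $V_i$ is
$\kappa_i$-stationary with $\kappa_i=\kappa r_i^2h_i^{q-2}\to0$.

By \eqref{outer}, $v=V_i^\pm$ satisfies $-\Delta v\le Cr_i^2v$ weakly. The
local maximum principle \cite[Theorem 8.17]{GT} shows that, in any fixed ball
and for large $i$, $v$ is uniformly bounded, and so $\Delta v\ge-1$. If
$V_i(y)=0$, then $v$ vanishes in a ball of radius $\delta\rho$ inside
$B_\rho(y)$. The mean value inequality on balls of radius $2\rho$ yields
\[
\sup_{B_\rho(y)}v\le\big(1-(\delta/2)^n\big)\sup_{B_{3\rho}(y)}v+2\rho^2 .
\]
By iteration, $|V_i(x)|\le C|x-y|^\alpha$ locally, with $C$ and $\alpha>0$
independent of $i$ and $y$. Together with interior gradient estimates away from
the zeros, this gives equicontinuity.

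Thus a subsequence converges, locally uniformly and weakly in $H^1_{\rm loc}$,
to a function $V$ which is harmonic in $\{V\ne0\}$. Comparing \eqref{energy} for
$V_i$ and for $V$, we find $\int\eta|\nabla V_i|^2\to\int\eta|\nabla V|^2$. So
the convergence is strong in $H^1_{\rm loc}$ and $V$ is $0$-stationary. For $V$
we have $H(\rho)=\rho^{2\gamma}$, hence $V\not\equiv0$ and $N\equiv\gamma$. The
bracket in \eqref{freq} must then vanish, which gives $rV_r=\gamma V$.
\end{proof}

\begin{lemma}\label{glue}
A two-sided $0$-stationary function $V$ in $\R^n$ is harmonic.
\end{lemma}

\begin{proof}
The set $Z=\{V=0\}$ has no density points, so it has measure zero. Suppose
that $V$ is not harmonic. After a change of sign, there is a ball $B$ in which
$V$ somewhere exceeds the harmonic function $h$ with the same boundary values.
For small $\e>0$ and $a\in\R^n$, and a suitable constant $b$, the function
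\[
\varphi=h-\e|x|^2+a\cdot x+b
\]
satisfies $\varphi\ge V$ in $B$, with equality at an interior point $x_0$. The
image of $Z\cap B$ under the smooth map $\nabla(h-\e|x|^2)$ has measure zero,
so we can choose $a$ such that $\nabla\varphi\ne0$ on $Z\cap B$.

Outside $Z$ we have $\Delta(\varphi-V)<0$, and so $\varphi-V>0$. Hence
$x_0\in Z$ and $g=\nabla\varphi(x_0)\ne0$. The set $\{\varphi<0\}$ is disjoint
from $Z$ and has smooth boundary near $x_0$. Hopf's lemma for $\varphi-V$ in
this set gives $c>0$ such that
\[
V(x_0-tg)\le-(|g|^2+c)\,t\qquad\text{for small }t>0.
\]
Let $W=\lim V(x_0+r_i\,\cdot)/h_i$ be given by Lemma \ref{blow}. The last
inequality shows that $r_i/h_i$ is bounded, so we may assume
$r_i/h_i\to\theta\ge0$. Then
\begin{equation}\label{touch}
W(x)\le\theta\,g\cdot x\quad\forall x\in\R^n,\qquad
W(-g)\le-\theta(|g|^2+c).
\end{equation}
Since $V$ is two-sided, $W\ge0$ in some ball, and therefore $W>0$ at some
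point. On the ray through this point, \eqref{touch} forces $\theta>0$ and
forces the degree of $W$ to be one.

On the unit sphere we thus have $-\Delta_{S^{n-1}}W=(n-1)W$ where $W\ne0$.
Testing with $(W^\pm-\e)^+$ shows that $W^+$ and $W^-$ have Rayleigh quotient
$n-1$. This is the first Dirichlet eigenvalue of a hemisphere, and it is simple.
As $W^+=0$ on $\{g\cdot x\le0\}$, we get $W^+=\alpha(g\cdot x)^+$ with
$\alpha>0$. Then $W^-=0$ on $\{g\cdot x\ge0\}$, so $W^-=\beta(g\cdot x)^-$ with
$\beta>0$. Now \eqref{inner} with $X=\eta g$ gives $\alpha^2=\beta^2$, whereas
\eqref{touch} gives $\alpha\le\theta<\beta$.
\end{proof}

The following statement is \cite[Theorem 2.7]{MP}. There $T_k^L$ is a
particular minimizer; we allow any.

\begin{teo}\label{MT}
Let $n\ge1$. Suppose that, for some $L$ and all large $k$, there is a minimizer
$T_k^L$ of $\cE_k$ in $\cT_k^L$, and that
\begin{equation}\label{hyp}
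\limsup_{k\to\infty}\cL(T_k^L)<L .
\end{equation}
Then problem \eqref{P} has infinitely many solutions.
\end{teo}

It follows at once from Proposition \ref{high}, which excludes \eqref{hyp} for
$n\ge3$, and Proposition \ref{low}, which gives the conclusion for $n\le2$.

\begin{prop}\label{high}
Let $n\ge3$ and $1\le L'<L$. For all large $k$, no minimizer of $\cE_k$ in
$\cT_k^L$ is $L'$-bi-Lipschitz.
\end{prop}

\begin{proof}
Suppose that such minimizers $T_k$ exist for infinitely many $k$. We pass to
subsequences without changing notation, and write $\R^n_+=\{x_n>0\}$.

\smallskip\noindent\emph{Step 1: a vertex with three cubes.}
Let $\nu=(2,3,5,\dots,5)$, and let $\bar x$ maximize $\nu\cdot x$ on
$\overline\Omega$. The sets $k(\Omega-\bar x)$ lie in $\{\nu\cdot x<0\}$ and
eventually contain each compact subset of it. Since $\nu\cdot(e_2-e_1)=1$, there
are $z_k\in\Z^n$ at bounded distance from $k\bar x$ with
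\[
\tfrac72\le\nu\cdot(k\bar x-z_k)\le\tfrac92 .
\]
The lattice cubes with vertex $z_k$ are $z_k+Q_a$, where $Q_a=a+(-1,0)^n$ and
$a\in\{0,1\}^n$. The supremum of $\nu\cdot\xi$ on $Q_a$ is $\nu\cdot a$. It is
at most $3$ for $a\in A=\{0,e_1,e_2\}$ and at least $5$ otherwise. So, for large
$k$, we have $z_k+Q_a\subset k\Omega$ if and only if $a\in A$. In particular
$z_k/k\in\partial P_k$, and $y_k=T_k(z_k/k)\in\partial\Omega$ by invariance of
domain.

Let $J_k(x)=kR_k(x-y_k)$, where the rotation $R_k$ sends the inner normal at
$y_k$ to $e_n$. In any fixed ball, $J_k(\Omega)$ is eventually of the form
$\{x_n>g_k(x')\}$, with $g_k\to0$ in $C^1$. By the Ascoli--Arzel\`a theorem,
the maps
\[
S_k(\xi)=J_k\Big(T_k\Big(\frac{z_k+\xi}k\Big)\Big),\qquad
\xi\in P=\bigcup_{a\in A}\overline Q_a,
\]
converge uniformly to a bi-Lipschitz map $S$ with $S(0)=0$. All other cubes of
$kP_k$ are at distance at least $1$ from $z_k$, so the corresponding rescaled
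cells do not meet $B=B_{1/L}(0)$. Hence
\[
B\cap\overline{\R^n_+}\subset S(P)\subset\overline{\R^n_+}.
\]
Put $\omega_a=S(Q_a)$ for $a\in A$.

\smallskip\noindent\emph{Step 2: a stationary function.}
Let $U_a\ge0$ attain $m(\omega_a)$, normalized by $\|U_a\|^2=|U_a|_q^q$. It
solves $-\Delta U_a=U_a^{q-1}$ in $\omega_a$, so it is bounded (by Moser
iteration) and positive there. Moreover $U_a\circ S\in H^1_0(Q_a)$ solves a
uniformly elliptic equation in divergence form with bounded right-hand side in
a cube. It is therefore continuous up to the boundary, where it vanishes
\cite[Theorem 8.29]{GT}. Define
\[
U=U_0-U_{e_1}-U_{e_2}\quad\text{in }\overline{\R^n_+},\qquad
U(x',-x_n)=-U(x',x_n).
\]
We claim that $U$ is $1$-stationary and two-sided in $B$.

Let $X\in C^1_c(B,\R^n)$ be tangent to $\{x_n=0\}$, and set
\[
\Phi_t(x)=x+tX(x),\qquad\Psi_k(x)=x+g_k(x')e_n,\qquad
\Phi_{t,k}=\Psi_k\circ\Phi_t\circ\Psi_k^{-1}.
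\]
Fix $t$ with $|t|$ small. For large $k$, the map $\Phi_{t,k}$, extended by the
identity outside $B$, is an $(L/L')$-bi-Lipschitz diffeomorphism preserving
$J_k(\Omega)$, and $\Phi_{t,k}\to\Phi_t$ in $C^1$. Thus
\begin{equation}\label{comp}
T_k'=J_k^{-1}\circ\Phi_{t,k}\circ J_k\circ T_k\in\cT_k^L .
\end{equation}
In the inequality $\cE_k(T_k)\le\cE_k(T'_k)$ all terms cancel except those of
our three cells. Lemma \ref{cell} and \eqref{m} give
\[
\sum_{a\in A}m(\omega_a)\le\sum_{a\in A}m(\Phi_t(\omega_a))
\le\Big(\frac12-\frac1q\Big)\sum_{a\in A}
\bigg(\frac{\|U_a\circ\Phi_t^{-1}\|}{|U_a\circ\Phi_t^{-1}|_q}
\bigg)^{\frac{2q}{q-2}},
\]
with equality at $t=0$. So the derivative of the right-hand side vanishes at
$t=0$. By a change of variables and the normalization of $U_a$, this derivative
is the integral in \eqref{inner}, with $\kappa=1$, taken over $B\cap\R^n_+$.
For an arbitrary field $X$, let $\tau$ be the reflection in $\{x_n=0\}$. The
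integral over $B$ for $X$ equals the integral over $B\cap\R^n_+$ for the tangent
field $X+\tau\circ X\circ\tau$. This proves \eqref{inner}.

Each zero $x\in B$ of $U$ lies in the closure of a positive cell and of a
negative cell, counting the reflected ones. For $x_n=0$ this follows from
oddness. For $x_n>0$, the point $S^{-1}(x)$ is interior to $P$ by invariance of
domain, so it lies on a face shared by $Q_0$ and one of $Q_{e_1},Q_{e_2}$. The
case $x_n<0$ is symmetric. Since the cells are bi-Lipschitz images of cubes,
\eqref{ball} shows that $U$ is two-sided.

\smallskip\noindent\emph{Step 3: a harmonic polynomial.}
Let $V=\lim V_i$ be given by Lemma \ref{blow} at $x_0=0$. Let $K_a$ be the open
orthant containing $Q_a$, and $K=\bigcup_{a\in A}\overline K_a$. We may assume
that $S(r_i\,\cdot)/r_i$ converges locally uniformly to a bi-Lipschitz map
$\hat S$ of $K$ onto $\overline{\R^n_+}$. By uniform convergence, $V=0$ on
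$\hat S(\partial K_a)$. By \eqref{ball}, each compact subset of
$G_a=\hat S(K_a)$ eventually lies in $\omega_a/r_i$, where $V_i$ has a fixed sign
and $|\Delta V_i|\le Cr_i^2|V_i|$. So $V$ is harmonic in $G_a$. It is not
identically zero there, so it has that sign strictly, by the maximum principle.

Hence the three sets $G_a$ are the components of $\R^n_+\cap\{V\ne0\}$, and $V$
is two-sided for the same reason as $U$. By Lemma \ref{glue}, $V$ is harmonic in
$\R^n$. Being homogeneous, it is a polynomial, and $|V(-x)|=|V(x)|$. It is also
odd in $x_n$. Therefore the map $(x',x_n)\mapsto(-x',x_n)$ permutes the sets
$G_a$, and so do the dilations.

\smallskip\noindent\emph{Step 4: the contradiction.}
All these maps preserve the set
\[
\Sigma=\bigcap_{a\in A}\overline G_a=\hat S(O),\qquad\text{where }
O=\{\xi:\ \xi_1=\xi_2=0,\ \xi_3\le0,\dots,\xi_n\le0\}.
\]
Since $O\subset\partial K$, invariance of domain gives $\Sigma\subset\{x_n=0\}$.
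So $\Sigma$ is a closed cone with $\Sigma=-\Sigma$. The set $O\setminus\{0\}$ is
convex, and it is nonempty because $n\ge3$. The continuous map
\[
\xi\mapsto\hat S^{-1}\big(-\hat S(\xi)/|\hat S(\xi)|\big)
\]
sends it into a compact subset of itself. By Brouwer's theorem, applied in the
convex hull of that subset, the map has a fixed point $\xi$. Then
$\hat S(\xi)\ne0$ is a negative multiple of itself, which is absurd.
\end{proof}

We turn to $n\le2$. We use the Borsuk--Ulam theorem in the following form: an
odd continuous map into $\R^j$, defined on the boundary of a bounded symmetric
open neighbourhood of $0$ in $\R^{j+1}$, has a zero.

\begin{lemma}\label{width}
Let $n\le2$ and $j\ge2$. Let $h:\R^{j+1}\to H^1_0(\Omega)$ be odd and
continuous, with $\|h(x)\|\to\infty$ as $|x|\to\infty$. For every $R>0$ there
is $u$ in the range of $h$ such that
\[
\|u\|=R,\qquad|u|_q\le\e_jR,\qquad\text{where }
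\e_j=C(\Omega,q)\,j^{-1/2}(\log j)^{3/2}.
\]
\end{lemma}

\begin{proof}
We may take $R=1$. Fix a cube $I_0\supset\Omega$ and consider its dyadic
subcubes $I$ of generations $0,\dots,l$, where $l=\lceil q\log_2j\rceil$. Let
$u_I$ be the mean of $u$ on $I$. Put $d_{I_0}(u)=u_{I_0}$, and
$d_I(u)=u_I-u_{I'}$ if $I$ has parent $I'$. Since $n\le2$, Poincar\'e's
inequality gives $d_I(u)^2\le C\int_{I'}|\nabla u|^2$ with $C$ independent of
$I$. Hence $\sum_Id_I(u)^2\le C_0l$ when $\|u\|=1$. In that case at most $j$ of
the numbers $|d_I(u)|$ exceed $\mu=(C_0l/j)^{1/2}$.

Choose distinct real numbers $t_I$ and define the odd continuous map
\[
F(u)=\sum_I\operatorname{sgn}(d_I(u))\,\big(|d_I(u)|-\mu\big)^+\,
(1,t_I,\dots,t_I^{j-1})\in\R^j .
\]
The Borsuk--Ulam theorem on the boundary of $\{x:\|h(x)\|<1\}$ gives $u$ in the
range of $h$ with $\|u\|=1$ and $F(u)=0$. The sum has at most $j$ nonzero terms,
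and any $j$ of these Vandermonde vectors are independent. So $|d_I(u)|\le\mu$ for
all $I$, and $|u_I|\le(l+1)\mu$ for the cubes of generation $l$. Summing the
Sobolev--Poincar\'e inequality over these cubes, we get
\[
\sum_I\int_I|u-u_I|^q\le C4^{-l}\sum_I\Big(\int_I|\nabla u|^2\Big)^{q/2}
\le C4^{-l}.
\]
Thus $|u|_q\le C(l^{3/2}j^{-1/2}+4^{-l/q})\le\e_j$.
\end{proof}

\begin{prop}\label{low}
If $n\le2$, the critical values of $E$ are unbounded above.
\end{prop}

\begin{proof}
Suppose that $E$ has no critical value in $[b_0,\infty)$, where $b_0\ge1$. For
each $b\ge b_0$ we construct two maps $\pi_b$ and $\rho_b$.

The functional $E$ is of class $C^2$. It satisfies the Palais--Smale condition,
by the compactness of $H^1_0\subset L^q$ and the identity
$qE(u)-E'(u)u=(\frac q2-1)\|u\|^2-(q-1)\int wu$. So $\|\nabla E\|$ is bounded
away from zero on each set $\{b\le E\le b'\}$. Following the flow of
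$-\nabla E/\|\nabla E\|^2$ from $u$ for the time $(E(u)-b)^+$ defines a
continuous retraction $\pi_b$ of $H^1_0(\Omega)$ onto $\{E\le b\}$.

Let $E(u)\le b$, $r=|u|_q$ and $1\le\lambda\le2$. We have
$\frac12\|u\|^2\le b+c_wr+\frac1qr^q$, together with
$\lambda^2-1\le3(\lambda-1)$ and $\lambda^q-\lambda^2\ge(q-2)(\lambda-1)$. Hence
\[
E(\pm\lambda u)\le b+6c_wr+(\lambda-1)\big[3b-(1-\tfrac2q)r^q\big].
\]
Fix $C_1$, independent of $b$, such that $(1-\frac2q)r^q\ge3b+6c_wr$ whenever
$r\ge r_b=C_1b^{1/q}$. Define the odd continuous map
$\rho_b(u)=\min\{2,\max\{1,|u|_q/r_b\}\}\,u$. Treating the cases $r\le2r_b$ and
$r\ge2r_b$ separately, we obtain, with $C_2=12c_wC_1$,
\begin{equation}\label{sym}
E(u)\le b\quad\Longrightarrow\quad E(\pm\rho_b(u))\le b+C_2b^{1/q}.
\end{equation}

Put $b_{j+1}=b_j+C_2b_j^{1/q}$. Let $\phi_1,\phi_2,\dots$ be linearly
independent in $H^1_0(\Omega)$, and let $Y_j$ be the span of the first $j$ of
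them. We construct odd continuous maps $h_j:Y_j\to\{E\le b_j\}$ with
$h_j(y)=2^jy$ outside a bounded set. Start from $h_0(0)=0$. Given $h_j$, set
\[
h_{j+1}(y+t\phi_{j+1})=\rho_{b_j}\circ\pi_{b_j}
\Big(2^j(y+t\phi_{j+1})+(1-t)^+\big(h_j(y)-2^jy\big)\Big)
\]
for $y\in Y_j$ and $t\ge0$. For $t=0$ this is the odd map $\rho_{b_j}\circ h_j$,
so $h_{j+1}$ has an odd continuous extension to $Y_{j+1}$. By \eqref{sym}, the
extension takes values in $\{E\le b_{j+1}\}$. Since $E\to-\infty$ at infinity in
$Y_{j+1}$, it equals $2^{j+1}$ times the identity outside a bounded set.

Apply Lemma \ref{width} to $h_{j+1}$ with $R=\e_j^{-q/(q-2)}$. Both $u$ and $-u$
lie in the range of $h_{j+1}$, so
\[
b_{j+1}\ge\frac{E(u)+E(-u)}2=E_0(u)\ge\Big(\frac12-\frac1q\Big)R^2
=c\Big(\frac j{(\log j)^3}\Big)^{\frac q{q-2}}
\]
with $c>0$. On the other hand, concavity gives
$b_{j+1}^{1-1/q}\le b_j^{1-1/q}+C_2$, so $b_{j+1}\le Cj^{\frac q{q-1}}$. The two
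bounds are incompatible for large $j$.
\end{proof}

This completes the proof of Theorem \ref{MT}.

\section{Final remarks}

\begin{rem}
By Proposition \ref{high}, for $n\ge3$ every sequence of minimizers satisfies
$\cL(T_k^L)\to L$, even when $w=0$. So the Bahri--Lions conjecture cannot be
proved by verifying \eqref{hyp}, and we claim no new case of it. Step 1 uses the
smoothness of $\partial\Omega$ to find the vertex with three cubes. The
proposition therefore says nothing about the case of a cube, studied in
\cite{MP2}.
\end{rem}

\begin{rem}
In \cite[Remark 3.1]{MP} it is proposed to minimize only over those
$T\in\cT_k^L$ which lie within a given distance of a fixed map in the Lipschitz
norm, and to require that the minimizers stay away from both constraints. The
competitors \eqref{comp} satisfy
\[
\sup|T_k'-T_k|+\operatorname{Lip}(T_k'-T_k)\le C|t|+o(1)
\qquad\text{as }k\to\infty .
\]
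They would thus remain admissible for small $|t|$, so this modified condition
also fails in every smooth bounded domain of dimension $n\ge3$.
\end{rem}

\begin{rem}
For $n=1$ condition \eqref{hyp} does hold, by \cite[Lemma 2.9]{MP}. For $n=2$
the set $O$ in Step 4 is a single point, and we do not know whether \eqref{hyp}
can hold. In both dimensions Proposition \ref{low} gives solutions of
arbitrarily large energy for all $p>1$ and $w\in L^2(\Omega)$. It does not give
the additional description of their nodal regions stated in
\cite[Proposition 2.8]{MP}.
\end{rem}

\end{document}
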